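\documentclass[11pt]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{$(1,1,2,3,3)$-Packing Colorings of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a non-decreasing sequence $S=(s_1,\ldots,s_k)$ of positive integers, an \emph{$S$-packing coloring} of a graph is a partition of its vertices into $k$ classes such that distinct vertices of the $i$th class are at distance more than $s_i$. We prove that every subcubic graph is $(1,1,2,3,3)$-packing colorable, and that the last three classes can be chosen to form a minimum odd cycle transversal. No color can be dropped from this statement, and the color $2$ cannot be replaced by a color $3$. The result comes within one color of the question of Gastineau and Togni whether $(1,1,2,3)$ suffices for all connected subcubic graphs but the Petersen graph. That question remains open.

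\paragraph{Keywords:} graph, coloring, $S$-packing coloring, odd cycle transversal, cubic graph.
\end{abstract}

\section{Introduction}

A set of vertices is a \emph{$d$-packing} if any two of its elements are at distance more than $d$. For a non-decreasing sequence $S=(s_1,\ldots,s_k)$, a graph is \emph{$S$-colorable} if its vertex set is the union of an $s_1$-packing, \ldots, an $s_k$-packing~\cite{GX}. Proper colorings correspond to the sequences $(1,\ldots,1)$. The packing chromatic number of Goddard et al.~\cite{GHHHR} is the least $k$ for which the graph is $(1,2,\ldots,k)$-colorable. By Brooks' theorem, a connected subcubic graph other than $K_4$ is $(1,1,1)$-colorable. This paper asks how sparse the remaining classes can be made when only two colors $1$ are allowed.

The packing chromatic number of cubic graphs is unbounded~\cite{BKL1,BF}, but a second color $1$ changes the picture. Gastineau and Togni~\cite{GT} proved that all subcubic graphs are $(1,1,2,2,2)$-colorable. They also gave a cubic graph that is not $(1,1,3,3,3)$-colorable, and showed that the Petersen graph is not $(1,1,2,2)$-colorable. After work of Balogh, Kostochka and Liu~\cite{BKL2}, Liu, Zhang and Zhang~\cite{LZZ} obtained $(1,1,2,2,3)$, and El Zein and Mortada~\cite{EM} obtained $(1,1,2,2,k)$ for every $k$. Recently, Hou, Liu and Wang~\cite{HLW} proved that the Petersen graph is the only connected subcubic graph that is not $(1,1,2,2)$-colorable.

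All these theorems use at least two colors $2$. The computations in~\cite{GT} suggest that one is enough: up to order $22$, every connected cubic graph is $(1,1,2,3)$-colorable, except the Petersen graph, which needs $(1,1,2,3,3)$. Gastineau and Togni asked whether this holds for all orders, and it is conjectured in~\cite{HLW} that it does. The answer is positive for special classes, such as outerplanar graphs~\cite{KL} and claw-free graphs~\cite{MEA}; see also~\cite{Ro}.

We prove that every subcubic graph is $(1,1,2,3,3)$-colorable. To our knowledge, this is the first five-color theorem for all subcubic graphs with two colors $1$ and a single color $2$. It strengthens the five-color theorems of~\cite{GT,LZZ}, and it neither implies nor follows from the theorem of~\cite{HLW}. We do not settle the $(1,1,2,3)$ question. Section 2 contains the theorem, its proof and its tightness, and Section 3 lists open problems.

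\subsection{Notation}

Graphs are finite and simple. As in~\cite{GT}, a set $X\subseteq V(G)$ is an \emph{odd-cut set} if $G-X$ is bipartite, and $G_X$ is the graph on $X$ in which two vertices are adjacent if their distance in $G$ is at most $2$. A \emph{cluster} is the vertex set of a component of $G_X$. A \emph{center} is a vertex outside $X$ with two non-adjacent neighbors in $X$. The \emph{body} of a cluster is the subgraph formed by its vertices, the centers adjacent to them, and the edges among these that meet $X$.

We always equip $G-X$ with a proper $2$-coloring, whose colors we call \emph{signs}. We use two operations.
\begin{itemize}
\item To \emph{flip} a component of $G-X$ is to exchange the two signs on it.
\item Let $x\in X$, and let $p\notin X$ be a neighbor of $x$ whose sign appears on no other neighbor of $x$. To \emph{move} $x$ to $p$ is to replace $x$ by $p$ in $X$ and to give $x$ the sign of $p$.
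\end{itemize}
Both preserve a proper $2$-coloring of $G-X$. Several vertices can be moved at once if adjacent ones receive opposite signs. If two of them have the same target, then $X$ becomes smaller.

Minimum odd-cut sets were used for this problem in~\cite{GT}. The idea of maximizing the number of edges inside such a set, and most of Claim~\ref{cA} below, come from~\cite{LZZ,HLW}. The last step of our proof displaces an obstruction until it disappears, a device familiar from Brooks-type theorems such as Catlin's~\cite{Ca}.

\section{$(1,1,2,3,3)$-coloring}

\begin{Theorem}\label{main}
Every subcubic graph has a minimum odd-cut set that is the union of a $2$-packing and two $3$-packings. In particular, every subcubic graph is $(1,1,2,3,3)$-colorable.
\end{Theorem}

We may assume that the graph $G$ is cubic. Indeed, for each missing edge at a vertex, join that vertex to the vertex of degree $2$ in a new copy of $K_4$ with one subdivided edge. The joining edges are bridges. Hence distances are preserved, and a minimum odd-cut set of the new graph restricts to one of the old graph.

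We first choose the odd-cut set $X$ and give color $2$ to part of it, leaving some binary choices open. We then make these choices so that the rest of $X$ splits into two $3$-packings.

\subsection{Choice of the odd-cut set}

Call an odd-cut set $X$ \emph{optimal} if it has minimum size and, subject to this, $G[X]$ has as many edges as possible. When we say that an operation creates or destroys an edge, we mean an edge of $G[X]$.

\begin{claim}\label{cA}
For an optimal set $X$ and any choice of signs, the following properties hold.
\begin{enumerate}
\item[(A1)] Every vertex of $X$ has neighbors of both signs. Hence the edges of $G[X]$, called \emph{pairs}, are disjoint. A paired vertex can be moved to either of its two neighbors outside $X$. An unpaired vertex can be moved to exactly one neighbor, its \emph{tail}.
\item[(A2)] The tail of an unpaired vertex is not a center. Hence such a vertex has at most two centers. If it has two, they have the same sign, and the vertex is called \emph{inner}.
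\item[(A3)] A cluster without a pair is a \emph{path}, a \emph{cycle} or a \emph{claw}, meaning that its body is a path, a cycle, or a center with three neighbors. Any other cluster has exactly one pair $uw$ and is one of the following:
\begin{itemize}
\item a \emph{track}, whose body is a path containing $uw$;
\item a \emph{ring}, whose body is an odd cycle containing $uw$;
\item a \emph{fork}, whose body consists of $uw$ and two further paths from $u$, its \emph{legs}.
\end{itemize}
\end{enumerate}
\end{claim}

\begin{proof}
(A1): Otherwise the vertex could be removed from $X$. This uses only that $X$ has minimum size.

(A2): Otherwise moving the vertex would create an edge.

(A3): A vertex outside $X$ with three neighbors in $X$ can be flipped alone. By (A1) and (A2), these neighbors are unpaired and have no other center, so they form a claw. All other centers have exactly two neighbors in $X$. This settles the clusters without a pair.

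Moving a paired vertex to an adjacent center gives another optimal set; we say that the pair \emph{slides}. If a cluster had two pairs, we could slide one towards the other until (A1) fails. So let $uw$ be the only pair. By (A2), the centers on a path of the body avoiding $u$ and $w$ have equal signs. Hence no such path joins two centers of $u$, or two centers of $w$. Finally, $u$ and $w$ cannot have centers of opposite signs, since moving them there would destroy one edge and create two. Only the three listed shapes remain.
\end{proof}

The pair of a track can be slid to either end. By sliding, a ring can be \emph{rotated} to any minimum vertex cover of its body. Any two vertices of the body lie in a common such cover. Thus, by (A2) and optimality, the body of a ring has no chord, and two non-consecutive vertices of it have no common neighbor outside it.

A \emph{bare pair} is a cluster consisting of a pair only. Among the optimal sets, choose $X$ according to the following rules, in this order:
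\begin{enumerate}
\item[i)] the number of bare pairs is minimum;
\item[ii)] the number of vertices in clusters with a pair is maximum;
\item[iii)] the number of cycles and claws is maximum.
\end{enumerate}
Rules i) and ii), together with (A3), give one more property.
\begin{enumerate}
\item[(A4)] After any flips, slides in tracks and rings, and moves of vertices of clusters without a pair, the set is still optimal and no cluster with a pair has grown.
\end{enumerate}

We next control the parity of the paths.

\begin{claim}\label{cB}
The set $X$ can be chosen with the following properties.
\begin{enumerate}
\item[(B1)] Every path with an even number of vertices can be listed in order as $x_1,\ldots,x_{2k}$ so that moving $x_1$ to its tail $x_1'$ gives a path again, in one of three ways:
\begin{itemize}
\item $x_1'$ is adjacent to the center between $x_1$ and $x_2$ (the path is \emph{triangular});
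\item $k=1$, and $x_1'$ and $x_2$ have a different center (the path is \emph{pentagonal});
\item $k\ge2$, and $x_1'$ is at distance $2$ from $x_{2k}$ (the path is \emph{closed}).
\end{itemize}
\item[(B2)] Making any number of these moves merges no clusters.
\item[(B3)] The tail of the vertex $x_2$ of a pentagonal path is at distance more than $2$ from the vertices $x_1,x_1'$ of every triangular path.
\end{enumerate}
\end{claim}

\begin{proof}
Fix the signs. For each vertex $x$ of a path, call the set $\{x,x'\}$ formed with its tail a \emph{token}, and call its elements \emph{positions}. We write $p'$ for the other position in the token of $p$. Choosing one position of each token amounts to moving pairwise non-adjacent vertices, and the tail of a chosen position $p$ is then $p'$. By (A3), (A4) and rule iii), the chosen positions always form paths, separate from the other clusters. So the new set still satisfies i)--iii).

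Let $H$ join two positions of different tokens if their distance is at most $2$. Then any set of positions from distinct tokens induces a disjoint union of paths in $H$.

We treat the tokens in steps, at each of which some positions are \emph{reserved}. We maintain that at most one position $g$ of the untreated tokens has a reserved neighbor in $H$. At each step, take a longest path $P$ of $H$ that uses positions of distinct untreated tokens and contains $g'$, if $g$ exists. No position of another untreated token has a neighbor in $P$.

If $P$ has odd order, choose and reserve its positions. Otherwise take an end $e\ne g'$ of $P$, if possible one for which $e'$ has no neighbor in $P-e$.
\begin{itemize}
\item If $e'$ has no neighbor in $P-e$, choose and reserve $P-e$. The position $e$ is the new $g$.
\item Otherwise, choose $P$, reserve $P$ and $e'$, and set $x_1=e$. Here $P-e+e'$ is also a longest path, so $e'$ has no neighbor in the remaining tokens either.
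\end{itemize}
In the second case $e'$ is adjacent in $H$ to an end of $P-e$. Since a tail is never a center, this gives the three possibilities in (B1). The reservations give (B2).

For (B3), let $P=\{e,z\}$ be pentagonal. If $g$ exists at this step, then $z'=g$, and the only neighbors of $g$ in $H$ lie in tokens of the odd path chosen at the previous step. If $g$ does not exist, then $z'$ is adjacent to $e$ in $H$, by the choice of $e$. As $P$ is longest, $z'$ has no neighbor in a third untreated token. It also has none among the positions reserved earlier.
\end{proof}

A \emph{version} of $X$ is a set obtained from it by slides in tracks and rings and by moves as in (B1). All versions satisfy i)--iii), and no clusters merge in any of them.

In a triangular path, we call $x_1$ and $x_1'$ the \emph{corners}, and their common center with $x_2$ the \emph{apex}. The neighbor of a corner outside this triangle is its \emph{stem}. Both stems have the sign of the apex. We will often use the following rule, which is immediate from the signs.
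\begin{enumerate}
\item[(R)] Let a component of $G-X$ contain exactly one neighbor $p$ of a vertex $x\in X$. Suppose that $x$ is inner and $p$ is a center, or that $x$ is a corner and $p$ is its stem. After flipping the component, we can move $x$ to its other center, or to its apex, and this creates an edge.
\end{enumerate}

\subsection{The color $2$}

We now give color $2$ to an independent set of $G_X$. The other vertices of $X$ are \emph{marked}. Some of them, the \emph{anchors}, will receive their color $3$ in advance.

\begin{enumerate}
\item[(a)] \emph{Paths.} In a path of odd order, give color $2$ to every second vertex, including both ends. In a triangular path give it to $x_2,x_4,\ldots$; which corner lies in $X$, and is thus marked, is decided later. In a pentagonal or closed path give it to $x_1,x_3,\ldots$.

The marked vertex of a pentagonal path is a \emph{pentagon vertex}. The other marked vertices of paths, except corners, are \emph{relays}. In a pentagonal or closed path, the common neighbor of $x_1'$ and $x_{2k}$ also counts as a center of $x_{2k}$. Thus each relay is inner in some version. The centers of a closed path adjacent to $x_1$ and to $x_1'$ are its \emph{extreme} centers.

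\item[(b)] \emph{Cycles, claws and forks.} In a cycle, give color $2$ to every second vertex, leaving two consecutive marked vertices if their total number is odd. In a claw, give it to one vertex. In a fork, give it to $w$ and to every second vertex of each leg, starting from the far end; $u$ is marked. All these marked vertices are anchors.

\item[(c)] \emph{Bare pairs.} A bare pair has two \emph{states}. In each, one vertex is marked and the other has color $2$.

\item[(d)] \emph{Tracks with four vertices and rings with three vertices.} We call these clusters \emph{doubles}, and give them two states as well. For a track with body $v_1\cdots v_6$, the cluster is $\{v_1,\underline{v_2},\underline{v_4},v_6\}$ or $\{v_1,\underline{v_3},\underline{v_5},v_6\}$. For a ring with body $v_1\cdots v_5$, it is $\{\underline{v_1},\underline{v_3},v_4\}$ or $\{\underline{v_2},\underline{v_4},v_5\}$. The underlined vertices are marked. One of them is paired, the other is inner, and they have a common center.

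\item[(e)] \emph{Other tracks.} Slide the pair to one end, and list the cluster as $w,u,z_1,\ldots,z_k$. Give color $2$ to $w$ and to $z_1,z_3,\ldots,z_k$ if $k$ is odd. Give it to $w$ and to $z_1,z_4,z_6,\ldots,z_k$ if $k$ is even. The vertex $u$ is a \emph{stub}, and the other marked vertices are anchors.

\item[(f)] \emph{Other rings.} List the cluster cyclically as $w,u,z_1,\ldots,z_k$. Give color $2$ to $w$ and to $z_1,z_3,\ldots,z_{k-1}$ if $k$ is even. Give it to $w$, to $z_1$ and to the $z_i$ with even $i\ge4$ if $k$ is odd. The marked vertices are anchors, and $u$ and $z_k$ are the \emph{special} anchors. We rotate the ring so that the neighbors of $u$ and $z_k$ outside the body are not adjacent to a common stem.
\end{enumerate}

The rotation in (f) exists. Let the body be $v_1\cdots v_n$, where $n\ge7$ is odd, and let $o_i$ be the outside neighbor of $v_i$. Suppose that $o_i$ and $o_{i+3}$ are adjacent to a stem $\ell_i$ for every $i$. If $o_j=o_{j+1}$, then this vertex is adjacent to only one stem. That forces $o_{j-2}=o_{j+3}=o_{j+4}$, a vertex of degree at least $4$. So the $o_i$ are distinct, and hence so are the $\ell_i$. As $n$ is odd, some triangular path has exactly one of its stems among the $\ell_i$. For each such path, put the corresponding corner in $X$. Now take the $o_i$, the $\ell_i$ and the centers of the ring, and add the apex and the unused corner of each triangular path with both stems among the $\ell_i$. This set is a union of components of $G-X$, and (R) contradicts optimality.

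Bare pairs and doubles are called \emph{gadgets}. A \emph{piece} is a gadget, a relay, a pentagon vertex, a stub or an anchor. The \emph{terminals} of a marked vertex of a piece are its neighbors outside $X$, except for the center of a claw, the centers of a double and the tail of a pentagon vertex. A terminal that is not a center is a \emph{port} if it belongs to a stub or to the paired marked vertex of a gadget. Otherwise it is called a \emph{tail}; this extends the earlier meaning in claws and rings.

Pieces other than anchors have \emph{sides}, given in Table~\ref{tab}. The relations between signs in the first two rows hold for every choice of signs, by (A1) and (A2).

\begin{table}[ht]
\centering
\begin{tabular}{l|lll}
piece & first side & second side & signs of the two sides\\\hline
bare pair (in a given state) & a port & the other port & opposite\\
double (in a given state) & the port & the tail & equal\\
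relay & the tail & both centers & opposite\\
pentagon vertex & a center & the other center & equal\\
stub & the port & none &
\end{tabular}
\caption{\label{tab}The sides of the pieces.}
\end{table}

\begin{claim}\label{cC}
For every choice of states and corners, the following properties hold.
\begin{enumerate}
\item[(C1)] The two terminals of a gadget lie in the same component of $G-X$.
\item[(C2)] The tail of a relay or pentagon vertex is adjacent to no terminal or tail of another marked vertex.
\item[(C3)] No stem is adjacent to a center with two marked neighbors.
\item[(C4)] Let $b,b'$ be marked vertices at distance at most $3$. Then they are the two marked vertices of a double, two anchors at distance $2$, or the special anchors of a ring; or else a terminal or the stem of $b$ is adjacent to a terminal or the stem of $b'$.
\end{enumerate}
\end{claim}

\begin{proof}
(C1): Otherwise a flip would change the relation between their signs.

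(C2): Move the vertex to its tail. It cannot join a cluster that is not a path, by (A3) and (A4). Adjacency to a tail or a center in a path would let us create an edge or a new claw.

(C3): Suppose a stem is adjacent to such a center $f$, and put its corner in $X$. If the cluster of $f$ has a pair, slide the pair until it has passed $f$. If it is a cycle, replace its vertices by its centers, giving the former the sign of the latter. We obtain an optimal set in which $f$ is an unpaired vertex with three centers, contrary to (A2).

(C4): The statement is clear for distance at most $2$. A path of length $3$ from $b$ to $b'$ through another vertex of $X$ uses a pair whose unmarked end has a center, which happens only in rings. It remains to consider the neighbors outside $X$ that are neither terminals nor stems. The center of a claw has no neighbor outside $X$. A center of a double, or an unused corner, belongs to $X$ in another version, and so it is at distance more than $2$ from the other clusters. In its own path, an unused corner is also at distance more than $2$ from every relay. An apex is adjacent only to the corners and to $x_2$. The tail of a pentagon vertex is covered by (C2) and (B3).
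\end{proof}

The pairs of anchors named in (C4) form disjoint paths. We color the anchors with $3_a$ and $3_b$ so that these paths are properly colored.

\subsection{Links between pieces}

Let $b,b'$ be distinct vertices of pieces that are both marked for some choice of states. A \emph{link} joins a terminal of $b$ to a terminal of $b'$. It is either an edge (a \emph{direct} link) or a path of length $2$ whose middle vertex is a stem. We do not count an edge as a link if $d(b,b')=2$. The ends of a link have opposite signs if and only if it is direct.

To \emph{fill} a port or a tail is to move its marked vertex onto it. In a claw, we first flip the center if needed. For a tail of a ring, we first rotate the ring so that the vertex is inner. To \emph{fill} a center is to pass to a version in which it has two neighbors in $X$. Filling a port destroys one edge, and filling any other terminal destroys none. A terminal of $b$ and a terminal of $b'$ can be filled together in this way, except in four situations:
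\begin{enumerate}
\item[(E1)] one is a tail of $b$ and the other is a center adjacent to $b$, or the same with $b'$;
\item[(E2)] they are tails of opposite signs in one claw;
\item[(E3)] they are the extreme centers of one closed path;
\item[(E4)] they are the tail of the paired special anchor of a ring and a terminal of the other special anchor. These can be filled together, at the cost of one edge.
\end{enumerate}
Any other two anchors of a ring are inner in a common rotation, because the odd arc between them has length at least $5$.

No link is of type (E1) or (E2), since there the signs are opposite and $d(b,b')=2$. No link is of type (E4), by the choice in (f) and because non-consecutive vertices of a ring have no common outside neighbor. A link of type (E3) contains a stem, and we call it \emph{exceptional}.

We need one more operation. Suppose that a center $f$ of a pentagon vertex $z$ is directly linked to $q$, where $q$ is a tail or a center of another pentagon vertex. Fill $f$ and $q$, flip the component of $f$, and move $z$ to its other center. We say that $z$ is \emph{pushed from $q$}. No edge is destroyed.

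\begin{claim}\label{cD}
The following properties hold.
\begin{enumerate}
\item[(D1)] A non-exceptional link with no port as an end is direct. It joins a center of a pentagon vertex to a tail or to a center of another pentagon vertex.
\item[(D2)] Let a non-exceptional link end at a center $f$ of a marked vertex $s$ that is not a pentagon vertex. Then the link is direct, and its other end is a port with no other link. Either $s$ is a relay, or this port belongs to a stub in the cluster of $s$. If $s$ is in a closed path, then $f$ is extreme.
\item[(D3)] A port adjacent to both vertices of its pair has no link.
\item[(D4)] Let $p$ be a port or tail of a piece other than an anchor. Suppose that two links leave $p$ by different edges and end at $q_1$ and $q_2$. Then $q_1,q_2$ are the two centers of a pentagon vertex, or the two ports of one vertex of a bare pair, or terminals of one gadget that belong to no common state.
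\item[(D5)] Each side is linked to at most one piece. The two centers of a relay together have at most one link to each state of that piece.
\item[(D6)] A pentagon vertex is not directly linked to both terminals of a state of a double, nor to the tails of both special anchors of a ring, nor to both a gadget and another pentagon vertex.
\end{enumerate}
\end{claim}

\begin{proof}
(D1) and (D2): Fill both ends of a non-exceptional link. If it has a stem, put the corresponding corner in $X$. The vertices of the link that remain outside $X$, if any, form a component $K$ of $G-X$. If none remains, we have created an edge. If $K$ contains a stem, (R) creates an edge. In both cases one end must be a port.

Now suppose that one end is a center $f$ of a vertex $s$ as in (D2). The marked vertex at the other end is not at distance $2$ from $s$, since the link would then have a stem and no port. If $s$ is paired, flipping $K$ contradicts (A1). So we may take $s$ to be inner, and (R) creates an edge, in addition to the one given by a stem. Hence the link is direct and its other end is a port $p$. This proves (D1).

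Here $K=\{f\}$. After filling $p$, flipping $f$ and moving $s$, we have destroyed one edge and created one, so we cannot create another. After the flip, $p$ can also be moved to its third neighbor. If a second link left $p$ through that neighbor, this move would create an edge or have the same target as the move of $s$. So $p$ has no other link. For the same reason, the two neighbors of $f$ in its cluster are not both inner. This excludes cycles, and the centers of a closed path that are not extreme.

Finally, suppose that the cluster of $s$ has a pair and that $p$ belongs to another cluster. Take a neighbor of $f$ in the body that is nearest to the pair. If it is paired, the flip contradicts (A1). Otherwise, move it instead of $s$. This gives an optimal set with two edges in one cluster, contrary to (A1) or (A3).

(D3): Fill the other end of the link, and put the corner of its stem, if any, in $X$. Flipping the component of the port contradicts (A1).

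(D4): Suppose that none of the three alternatives holds. By (D2), any center among $q_1,q_2$ belongs to a pentagon vertex. Also, $p$ is not adjacent to a tail of a claw, by (D1) if $p$ is a tail and by (A4) if it is a port. So $q_1,q_2$ are not tails of opposite signs in one claw. Hence they can be filled together, possibly at the cost of some edges.

Put the corners of the stems on the two links in $X$. If both stems belong to one triangular path, put either corner in $X$. The component of $p$ now consists of vertices of the two links, together with the apex and the unused corner in the latter case. After it is flipped, the marked vertex of $p$ has neighbors of only one sign, contrary to (A1).

(D5): For a port or a tail, this follows from (D4). A center has only one edge by which a link can leave, so it remains to consider the two centers of a relay $s$. If one has an exceptional link, then the other has no link, by (D2). If they are linked to ports of different pieces, fill these ports and flip both centers; this contradicts (A1) at $s$. They are not linked to the same port, by (D2). They are not linked to the two ports of one vertex, since these have opposite signs.

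(D6): In the first two cases, push the pentagon vertex from the tail $q$ of the inner vertex. The cluster of the pair loses at most two vertices. It gains $q$ and the two vertices that came from the pentagonal path. This contradicts rule ii). In the last case, pushing from the other pentagon vertex contradicts (A4).
\end{proof}

In the second alternative of (D4), exactly one of the two links has a stem. We say that this stem is \emph{tied} to the vertex $y$ whose ports are $q_1$ and $q_2$. If a stem would be tied to two vertices, we tie it to only one of them.

\subsection{The two colors $3$}

We first restrict the choice of corners. A stem is \emph{selected} if its corner is marked. The stems induce paths and even cycles in $G$. Call such a path \emph{full} if it can be extended at both ends by edges to terminals, of any state; for a single stem, we require two different edges.

Form a multigraph $\Lambda$ whose vertices are these paths and cycles. Each triangular path gives an edge of $\Lambda$, joining the vertices that contain its two stems. Choosing a corner amounts to orienting this edge towards the stem of the unused corner.

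Consider a component of $\Lambda$. If it has a cycle (possibly a loop) or a vertex that is not full, orient it once and for all so that every full vertex has an incoming edge. Otherwise it is a tree of full vertices, and we call it a \emph{selector}. Fix two of its vertices of degree $1$; each is a single stem. The two \emph{states} of the selector are the orientations away from one of these stems, its current \emph{root}.

Thus a root is selected, and every other full path contains an unselected stem. The selected stems other than roots form even cycles, and paths with at most one edge to a terminal. By (C3) and (C4), their corners can be colored $3_a$ and $3_b$ after all other marked vertices. The same holds for a root that does not lie on a link between two marked vertices. We ignore these corners from now on.

A \emph{switch} is a gadget or a selector. Given the states of all switches, a link is \emph{active} if its two vertices are marked and its stem, if any, is selected. Such a stem is a root. A \emph{chain} is an open or closed sequence of distinct pieces joined by active links, in which each piece passed through is entered by one side and left by the other. We allow its two ends to be the same anchor. An \emph{obstruction} is one of the following:
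\begin{enumerate}
\item[(O1)] a chain whose two ends are anchors;
\item[(O2)] a closed chain in which the total number of gadgets and relays is odd;
\item[(O3)] a marked vertex of a bare pair, together with a selected stem tied to it.
\end{enumerate}
A selector lies on an obstruction if its root does.

\begin{claim}\label{cF}
For every choice of states, the following properties hold.
\begin{enumerate}
\item[(F1)] An obstruction (O1) contains at least two stems.
\item[(F2)] An obstruction (O2) without a stem contains at least three gadgets.
\item[(F3)] On an obstruction (O1) or (O2), no vertex has a tied stem, and each side has only one link, active or not, to a currently marked vertex.
\item[(F4)] At most one stem is tied to any vertex. Each switch lies on at most one obstruction.
\item[(F5)] If there is no obstruction, the marked vertices can be split into two $3$-packings.
\end{enumerate}
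\end{claim}

\begin{proof}
(F1): By (D2), the chain starts at a tail. Suppose that it leaves a tail $q$. By (D1), it next reaches a port, or it reaches a pentagon vertex $z$ by a direct link. In the second case, the terminal $q'$ following $z$ is a port. Otherwise, by (D1), $q'$ is a tail or a center of a pentagon vertex, and it is directly linked to $z$. Then pushing $z$ from $q'$ and filling $q$ creates an edge. These operations are compatible, because $q$ and $q'$ have the same sign and (D6) excludes (E4).

The port that we reach belongs to a bare pair or to a double, and the chain leaves a double by its tail. Hence, starting from either end, we pass only doubles and pentagon vertices until we reach a bare pair.

Suppose that this stretch has no stem. Fill all its tails, and push each of its pentagon vertices from the preceding tail. No edge is destroyed, and every port on the stretch gets a new neighbor in $X$. So none of the pairs with a port on the stretch is now bare. If the cluster of the initial anchor has a pair, this pair has not become bare, by (b), (e) and (f). This contradicts rule i). Thus each of the two stretches contains a stem.

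(F2): By (C2) there is no relay, so the number of gadgets is odd. Suppose there is only one. It has no direct link to itself, so by (D6) there is exactly one other piece, a pentagon vertex. The two centers of this vertex have equal signs. Hence the gadget is a double, contrary to (D6).

(F3): Suppose that a side of a piece $P$ has two links to a state of a piece $Q$. By (D4) and (D5), $Q$ is a pentagon vertex or a bare pair, and both its sides are linked to $P$ only. An obstruction (O1) or (O2) through this state of $Q$ would be a closed chain formed by $P$ and $Q$. For a pentagon vertex this is impossible, as its only two links end at the same side of $P$. For a bare pair, $P$ would be a gadget or a relay, and the count in (O2) would be $2$. Both assertions follow.

(F4): Suppose that two stems are tied to $y$, through terminals $p$ and $p'$. The four links from $p$ and $p'$ to the ports of $y$ form a cycle. With suitable corners in $X$, its component in $G-X$ can contain only the following further vertices: centers of a double, and an apex and a corner if the two stems belong to one triangular path. Apply (D4) to a port of $y$. If $p,p'$ belong to a gadget but to no common state, then (C1) fails. Otherwise they are the two ports of one vertex. The two stems then have opposite signs, so they belong to different triangular paths, and (R) creates an edge. This proves the first assertion. The second follows from it and (F3).

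(F5): Join two marked vertices if their distance is at most $3$, and delete the anchors. By (C4), (D4), (D5) and the absence of (O3), the components follow the chains. They are paths and cycles, except that a pentagon vertex linked twice to one side may add a pendant $4$-cycle. There are no links between anchors, by (D1). Each component has at most one link to an anchor, since there is no (O1).

It remains to see that closed chains give even cycles. Consider one with $n$ pieces and $t$ stems. Let $d$ of the pieces be doubles, and let $r$ be bare pairs or relays. Going around the chain, the sign of the terminal changes at the $n-t$ direct links and at these $r$ pieces. Hence $n-t+r$ is even. The cycle has $n+d+t\equiv r+d \pmod 2$ vertices, and this number is even since there is no (O2).
\end{proof}

\begin{claim}\label{cG}
The states can be chosen so that there is no obstruction.
\end{claim}

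\begin{proof}
Choose states with as few obstructions as possible, and suppose that there is one. Changing a switch can create only obstructions containing that switch, hence at most one by (F4). So whenever a change destroys an obstruction, it creates exactly one new obstruction.

We proceed in rounds. In each round we destroy the current obstruction $O$. We then \emph{freeze} the switches that lay on it, which means that they are never changed again. The switch $S$ changed last lies on the new obstruction, which is treated in the next round. We maintain the following property:
\begin{quote}
whatever the states of the unfrozen switches, no frozen switch other than $S$ lies on an obstruction.
\end{quote}
In the first round there is no $S$. We show that a round can always be carried out without changing $S$. Since each round freezes a new switch, this is a contradiction.

\medskip
\noindent\textbf{Case 1.} $O$ is of type (O3), with marked vertex $y$.

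Change one of its two switches other than $S$. If we change the selector, then $y$ lies on no later obstruction, by (F3) and (F4). If we change the bare pair, then by (D3) the stem lies on no later active link, and the vertex to which it is tied is unmarked.

\medskip
\noindent\textbf{Case 2.} $O$ is a chain containing the root of a selector other than $S$.

Change this selector. The chain is cut at the old root. By (D5) and (F3), each side at the cut stays without an active link as long as the frozen switches are unchanged. So no piece or stem of $O$, other than an anchor, lies on a later obstruction.

\medskip
By (F1), we may now assume that $O$ is of type (O2) and has at most one stem, which is then the root of $S$. The link at the tail of a relay contains a stem, by (C2), and it ends at a port, by (D1). So $O$ has at most one relay, and it has at least one gadget.

If $O$ has exactly one gadget, then it has no relay by parity, and it has a stem by (F2). Then Case 3 or Case 4 below applies.

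Suppose that $O$ has at least two gadgets. By parity it has at least three pieces. It also has two consecutive gadgets, both different from $S$, with no stem or relay between them. Indeed, without a stem there are at least three gadgets and no relay. With a stem, $S$ is a selector, and any relay is next to that stem. Hence Case 3 or Case 5 applies.

In these three cases we use two facts. A terminal common to both states of a gadget has two neighbors in its body. A vertex of that body outside $X$ has two neighbors in $X$.

\medskip
\noindent\textbf{Case 3.} A gadget $D\ne S$ is directly linked on $O$ to a pentagon vertex.

Let the link be $pf$, where $f$ is the center. If $p$ were a terminal of both states of $D$, then after filling $f$, the component of $p$ would consist of $p$, $f$ and at most one center of $D$. This contradicts (C1). So change $D$. The side $f$ never has an active link again, and by (D5) no other piece or stem of $O$ lies on a later obstruction.

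\medskip
\noindent\textbf{Case 4.} $O$ consists of a double $D$ and the root of $S$.

Suppose that both current terminals of $D$ belong to both states. Then the component of the root consists of the root, these terminals and centers of $D$, and (R) creates an edge. So one of the terminals does not belong to the other state. After we change $D$, the root lies on no active link.

\medskip
\noindent\textbf{Case 5.} $O$ has at least three pieces, and two gadgets $D,D'\ne S$ are directly linked on it.

Change $D$, then $D'$, then $D$ again. Stop as soon as the pieces of $O$ no longer form a closed chain in the same cyclic order, or this chain contains the root of a selector other than $S$. As long as the chain exists, it is an obstruction, and no other obstruction is created.

We do stop. Otherwise $D$ and $D'$ are directly linked in all four combinations of states. By (D5), in each state of $D$ exactly one terminal is linked to $D'$. Call these terminals $p_1,p_2$, and define $q_1,q_2$ for $D'$ in the same way. Every $p_i$ is adjacent to every $q_j$. So either the four vertices form a $4$-cycle, or $p_1=p_2$ and $q_1=q_2$. In both cases, all their other neighbors lie in the two bodies. Their component in $G-X$ therefore misses the second terminal of $D$, contrary to (C1).

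If we stop because of a new root, finish the round as in Case 2. Otherwise the last change, say of $D$, has destroyed the chain and put $D$ on a new obstruction $O'$. Suppose that another piece of $O$ lies on $O'$ or on a later obstruction. By (D5) and (F3), that obstruction runs through all the pieces of $O$ in the same cyclic order. The two sides of the new state of $D$ are then linked to its two old neighbors. By (D5) again, $O'$ itself runs through the pieces of $O$ in that order, contrary to the reason for stopping. Hence no piece of $O$ other than $D$ lies on a later obstruction. The same holds for a stem of $O$, since its link has an end at such a piece.
\end{proof}

Choose the states as in Claim~\ref{cG}. The resulting version of $X$ is a minimum odd-cut set, its vertices of color $2$ form a $2$-packing, and by (F5) its marked vertices form two $3$-packings. The signs give the two colors $1$. This proves Theorem~\ref{main}. \qed

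\subsection{Tightness}

Two examples of Gastineau and Togni~\cite{GT} show the limits of Theorem~\ref{main}. The Petersen graph has diameter $2$, and each of its odd-cut sets has at least three vertices, so no color can be dropped. The graph obtained from $K_4$ by replacing each vertex with a triangle has diameter $3$ and four disjoint triangles, so it is not $(1,1,3,3,3)$-colorable. Together with the theorem, this decides all short sequences of this kind.

\begin{coro}
Let $S=(1,1,s_3,\ldots,s_k)$ be non-decreasing, with $k\le5$ and $s_i\in\{2,3\}$ for $i\ge3$. All subcubic graphs are $S$-colorable if and only if $k=5$ and $s_3=2$.
\end{coro}

\section{Concluding remarks}

In our proof the two colors $3$ alternate along chains, and these can be arbitrarily long. Removing one of the two colors therefore seems to need a further idea. The first question below is that of Gastineau and Togni, and a positive answer to it would also answer the next two.
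\begin{itemize}
\item Is the Petersen graph the only connected subcubic graph without a $(1,1,2,3)$-coloring?
\item Is every subcubic graph $(1,1,2,3,4)$-colorable?
\item Is every subcubic graph of sufficiently large girth $(1,1,2,3)$-colorable?
\item How many colors $3$ are needed so that every subcubic graph is $(1,1,3,\ldots,3)$-colorable?
\end{itemize}

\end{document}
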